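\documentclass[a4paper,11pt]{amsart}

\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\ddb}{\partial\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Rigidity of Volterra operators via Green's formula]
{Rigidity of generalised Volterra operators on $H^p$ via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Miihkinen, Nieminen, Saksman and Tylli:\
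for $g \in \BMOA$ and $1 \le p < \infty$, every closed infinite-dimensional subspace of $H^p$
on which the Volterra operator $T_g$ is bounded below contains a copy of $\ell^p$.
The proof treats all $p$ at once and consists of Green's formula, dominated convergence
and a gliding hump argument.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the subspaces of the Hardy space $H^p$ on which a generalised
Volterra operator
\[
   T_g f(z) = \int_0^z f(w)g'(w)\,dw, \qquad z \in \D,
\]
acts as an isomorphism. Here the symbol $g$ is analytic in the unit disc $\D$. The symbols for
which $T_g$ is bounded on $H^p$ form the space $\BMOA$, as was shown by Aleman and
Siskakis \cite{AleSis} for $1 \le p < \infty$ and by Aleman and Cima \cite{AleCi} for $0<p<1$.

Recall that an operator $U$ is \emph{bounded below} on a subspace $M$ if
$\|Ux\| \ge c\|x\|$ for some $c>0$ and all $x \in M$. Miihkinen \cite{Miihkinen} proved that
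a non-compact $T_g$ is always bounded below on some copy of $\ell^p$ in $H^p$. Our purpose is to
give a simple proof of the following complementary result of Miihkinen, Nieminen, Saksman and
Tylli \cite[Thm~1.1]{MNST}.

\begin{theorem} \label{thm:main0}
Suppose that $1 \le p < \infty$ and $g \in \BMOA$. Then every closed infinite-dimensional subspace
$M \subset H^p$ on which $T_g$ is bounded below has a subspace isomorphic to $\ell^p$.
\end{theorem}

The case $p=2$ is trivial, but the argument does not need to exclude it. For $p \ne 2$ the space
$\ell^p$ does not embed into a Hilbert space, and one obtains the \emph{$\ell^2$-singularity}
of $T_g$ \cite[Cor.~1.2]{MNST}.

\begin{corollary}
If $1 \le p < \infty$, $p \ne 2$ and $g \in \BMOA$, then $T_g$ is not bounded below on any
subspace of $H^p$ isomorphic to $\ell^2$.
\end{corollary}

The proof in \cite{MNST} produces large subsets $E$ of the unit circle $\T$ for which
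$\chi_E T_g$ is compact. It uses the Hardy--Littlewood maximal theorem, vanishing Carleson
measures, a Riemann map onto a union of Stolz domains, harmonic measure, and interpolation of
compactness between Hardy spaces. Miihkinen, Pau, Per\"al\"a and Wang \cite[Sec.~4]{MPPW} found
a second proof, which also works in the unit ball. It keeps the Carleson measure localisation,
adds area and admissible maximal functions, and treats several ranges of $p$ separately.

We share with these papers the plan of choosing a locally null sequence $(f_n)$ in $M$ and
applying a gliding hump argument to $(T_gf_n)$. In the classical form due to Kadec and
Pe{\l}czy\'nski \cite{KP}, that argument only requires that $T_gf_n \to 0$ \emph{in measure}
on $\T$. This convergence is not new as a statement. It follows from the known
compactness of $T_g\colon H^p \to H^q$ for $q<p$ and $g \in H^{pq/(p-q)}$, see \cite{AleCi} and
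\cite[Thm~1.2]{CN}. Quoting that result would, however, just relocate the work: the usual
proof of the underlying bound combines the area and non-tangential maximal
characterisations of Hardy spaces, and for $p=1$ one needs $q<1$.

The contribution of this note is an elementary inequality, Lemma~\ref{le:log}, which gives the
convergence in measure directly and makes all the tools just listed unnecessary. Apart
from basic facts about $H^p$, for which we refer to \cite{Duren}, we use only that $g \in H^2$
and that $T_g$ is bounded on $H^p$.

Section~\ref{app} fixes the notation and explains the idea in an easy case.
The complete proof of Theorem~\ref{thm:main0}, gliding hump included, is in Section~\ref{proof}.

\section{Appetiser:\ uniformly bounded sequences}
\label{app}

Let $m$ and $A$ denote Lebesgue measure on $\T$ and $\D$, both normalised to have mass one, and
write $\ddb = \frac14\Delta$. Green's formula states that
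\begin{equation} \label{green}
   \int_\T u(r\zeta)\,dm(\zeta) = u(0) + 2\int_{|z|<r} \ddb u(z) \log\frac{r}{|z|}\,dA(z)
\end{equation}
for $u \in C^2(\D)$ and $0<r<1$. For analytic $g$ we have $\ddb |g|^2 = |g'|^2$, so the
choice $u = |g|^2$ gives, as $r \to 1$, the Littlewood--Paley identity
\begin{equation} \label{LP}
   \|g\|_{H^2}^2 = |g(0)|^2 + 2\mu_g(\D), \qquad\text{where}\quad
   d\mu_g(z) = |g'(z)|^2 \log\frac{1}{|z|}\,dA(z).
\end{equation}
Thus $\mu_g$ is a finite measure when $g \in H^2$. We need nothing else about it.

\begin{claim}
Let $g \in H^2$. If $(f_n)$ is bounded in $H^\infty$ and tends to zero pointwise in $\D$, then
$\|T_gf_n\|_{H^2} \to 0$.
\end{claim}

\begin{proof}
Applied to $T_gf_n$, the identity \eqref{LP} reads
$\|T_gf_n\|_{H^2}^2 = 2\int_\D |f_n|^2\,d\mu_g$. This tends to zero by dominated convergence.
\end{proof}

If $(f_n)$ is only bounded in $H^p$, the domination is lost. To restore it we would like to
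replace $|f_n|^2$ by the bounded function $|f_n|^2/(1+\varepsilon^2|f_n|^2)$. Such a
denominator appears if Green's formula is applied to
$\log(1+\varepsilon^2|f_n|^2+|T_gf_n|^2)$ instead of $|T_gf_n|^2$. We will see that the
resulting error is at most $4\varepsilon\|f_n\|_{H^1}$.

\section{Proof of Theorem~\ref{thm:main0}}
\label{proof}

We prove the theorem in its sharper sequential form \cite[Thm~3.1]{MNST}.

\begin{theorem} \label{thm:main}
Suppose that $1 \le p < \infty$ and $g \in \BMOA$. Let $(f_n)$ be a bounded sequence in $H^p$
which tends to zero pointwise in $\D$ and satisfies $\liminf_n \|T_gf_n\|_{H^p} > 0$. Then some
subsequence $(T_gf_{n_j})$ is equivalent to the unit vector basis of $\ell^p$.
\end{theorem}

The passage from here to Theorem~\ref{thm:main0} is the same as in \cite{MNST}.

\begin{proof}[Proof of Theorem~\ref{thm:main0}]
As $M$ is infinite-dimensional, it contains for each $n$ a unit vector $f_n$ whose first $n$ Taylor
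coefficients vanish. The other coefficients have modulus at most $\|f_n\|_{H^1} \le 1$, so
$|f_n(z)| \le |z|^n/(1-|z|) \to 0$ for $z \in \D$. Since $T_g$ is bounded below on $M$,
Theorem~\ref{thm:main} applies to $(f_n)$. The norms $\|T_gf\|_{H^p}$ and $\|f\|_{H^p}$ are
comparable on $M$, so $(f_{n_j})$ is also equivalent to the unit vector basis of $\ell^p$.
Its closed linear span is the required subspace.
\end{proof}

Theorem~\ref{thm:main} rests in turn on the following substitute for the Claim.

\begin{prop} \label{prop:measure}
Suppose that $1 \le p < \infty$ and $g \in \BMOA$. If $(f_n)$ is bounded in $H^p$ and tends to zero
pointwise in $\D$, then $T_gf_n \to 0$ in measure on $\T$.
\end{prop}

We postpone its proof and first carry out the Kadec--Pe{\l}czy\'nski argument. Below
$\|\cdot\|_p$ is the norm of $L^p(\T,m)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After discarding finitely many terms, the numbers $\|T_gf_n\|_p$ lie between two positive
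constants. Hence it suffices to consider the unit vectors $F_n = T_gf_n/\|T_gf_n\|_p$, which tend
to zero in measure by Proposition~\ref{prop:measure}. Choose $n_1<n_2<\cdots$ inductively so that the
sets $E_j = \{\zeta \in \T : |F_{n_j}(\zeta)| > 4^{-j}\}$ satisfy
\[
   \|\chi_{E_j}F_{n_i}\|_p \le 4^{-j} \qquad\text{for all } i<j.
\]
This is possible by the absolute continuity of the integral, because
$m(\{|F_n|>4^{-j}\}) \to 0$ as $n\to\infty$ for each fixed $j$.

The sets $B_j = E_j \setminus \bigcup_{k>j}E_k$ are pairwise disjoint, and the functions
$G_j = \chi_{B_j}F_{n_j}$ satisfy
\[
   \|F_{n_j}-G_j\|_p
   \le \|\chi_{\T\setminus E_j}F_{n_j}\|_p + \sum_{k>j}\|\chi_{E_k}F_{n_j}\|_p
   \le \sum_{k\ge j}4^{-k} = \tfrac43\, 4^{-j}.
\]
In particular, $\frac23 \le \|G_j\|_p \le 1$ and $\sum_j\|F_{n_j}-G_j\|_p \le \frac49$. For a finitely
supported scalar sequence $\alpha = (\alpha_j)$, disjointness gives
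$\frac23\|\alpha\|_{\ell^p} \le \|\sum_j\alpha_jG_j\|_p \le \|\alpha\|_{\ell^p}$. Since
$|\alpha_j| \le \|\alpha\|_{\ell^p}$ for every $j$, the triangle inequality yields
\[
   \tfrac29\,\|\alpha\|_{\ell^p} \le \Bigl\|\sum_j\alpha_jF_{n_j}\Bigr\|_p
   \le \tfrac{13}{9}\,\|\alpha\|_{\ell^p}. \qedhere
\]
\end{proof}

We now come to the inequality announced in Section~\ref{app}.

\begin{lemma} \label{le:log}
Let $f \in H^1$ and $g \in H^2$. Then, for all $\varepsilon>0$ and $0<r<1$,
\begin{equation} \label{log}
   \int_\T \log\bigl(1+|T_gf(r\zeta)|^2\bigr)\,dm(\zeta)
   \le 4\varepsilon\|f\|_{H^1} + 2\int_\D \frac{|f|^2}{1+\varepsilon^2|f|^2}\,d\mu_g.
\end{equation}
\end{lemma}

\begin{proof}
Put $F = T_gf$ and $h = \varepsilon f$, and consider the smooth functions
\[
   v = 1+|h|^2, \qquad w = v+|F|^2, \qquad u = \log w - 4(\sqrt v-1).
\]
Since $w \ge v \ge 1$ and $v \ge |h|^2$, the chain rule gives
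\begin{align*}
   \ddb\log w &= \frac{|h'|^2+|F'|^2}{w} - \frac{|\partial w|^2}{w^2}
      \le \frac{|h'|^2+|F'|^2}{v}, \\
   4\,\ddb\sqrt v &= \Bigl(2-\frac{|h|^2}{v}\Bigr)\frac{|h'|^2}{\sqrt v}
      \ge \frac{|h'|^2}{v}.
\end{align*}
Subtracting, we get $\ddb u \le |F'|^2/v = |f|^2|g'|^2/v$. Moreover $u(0) \le 0$, because $F(0)=0$
and $0 \le \log v \le 2(\sqrt v-1)$. Green's formula \eqref{green} therefore shows that
\[
   \int_\T u(r\zeta)\,dm(\zeta) \le 2\int_\D \frac{|f|^2}{v}\,d\mu_g.
\]
Finally, $\sqrt v-1 \le |h|$ implies $\log(1+|F|^2) \le u + 4\varepsilon|f|$, and \eqref{log} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
We may assume that $\|f_n\|_{H^1} \le 1$. Each $T_gf_n \in H^p$ has radial limits almost everywhere,
so \eqref{log} and Fatou's lemma give
\[
   I_n := \int_\T \log\bigl(1+|T_gf_n|^2\bigr)\,dm
   \le 4\varepsilon + 2\int_\D \frac{|f_n|^2}{1+\varepsilon^2|f_n|^2}\,d\mu_g.
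\]
The last integrand is at most $\varepsilon^{-2}$ and tends to zero pointwise, and $\mu_g$ is finite.
By dominated convergence $\limsup_n I_n \le 4\varepsilon$ for every $\varepsilon>0$, so $I_n \to 0$.
Hence, for each $t>0$,
\[
   m(\{|T_gf_n|>t\}) \le \frac{I_n}{\log(1+t^2)} \to 0. \qedhere
\]
\end{proof}

Theorems \ref{thm:main} and \ref{thm:main0} are now proved.

\begin{remark}
(1) The ingredients of Lemma~\ref{le:log} have classical sources. Proving an integral inequality by
comparing two Laplacians is the method of P.~Stein \cite{Stein}, and the related Hardy--Stein
estimates were applied to Volterra operators by Pau \cite{Pau}. The circular means of $\log w$
are, up to normalisation, the Ahlfors--Shimizu characteristic of the curve $[1:h:F]$.
The damping factor $1/v$ imitates the stopping time in the proof of the dominated convergence
theorem for stochastic integrals, see \cite[Chap.~IV.2]{RY}.

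\smallskip

(2) The proof also gives the version for the unit ball of $\C^d$ in \cite[Thm~1.2]{MPPW}. There
the operator is $J_gf(z) = \int_0^1 f(tz)Rg(tz)\,dt/t$, where $R$ is the radial derivative, and it is
bounded on $H^p$ for $g \in \BMOA$ by \cite{Pau}. For $\xi$ in the unit sphere $S$ and $z \in \D$
write $f_\xi(z) = f(z\xi)$. Then $(J_gf)_\xi = T_{g_\xi}f_\xi$, and integrating \eqref{log} against
the normalised surface measure $\sigma$ gives
\[
   \int_S \log\bigl(1+|J_gf(r\xi)|^2\bigr)\,d\sigma(\xi) \le 4\varepsilon\|f\|_{H^1}
   + 2\int_S\int_\D \frac{|f_\xi|^2}{1+\varepsilon^2|f_\xi|^2}\,d\mu_{g_\xi}\,d\sigma(\xi).
\]
The measure on the right has total mass at most $\frac12\|g\|_{H^2}^2$, so the proofs of
Proposition~\ref{prop:measure} and Theorem~\ref{thm:main} carry over unchanged. For
Theorem~\ref{thm:main0}, note that unit vectors $f_n \in M$ which vanish to order at least $n$ at
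the origin tend to zero pointwise by Montel's theorem.
\end{remark}

\end{document}
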